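\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\,\mathrm{d}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Multiple tilings by unbounded sets]{Rigidity and Periodicity of Multiple Tilings by Unbounded Sets}
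\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subseteq\R$ be a set of positive finite measure whose translates by a set $\Lambda$ cover almost every point exactly $w$ times. Kolountzakis and Lev asked whether $\Lambda$ can be non-periodic, which is known to be impossible when $\Omega$ is bounded.
We first describe the real analytic deformations of such tilings.
We then prove that $\Lambda$ is periodic, at every level $w$, whenever $\Omega$ has a rapidly decaying cover by intervals, and also whenever $\Lambda$ is uniformly discrete and $\Omega$ has a finite moment of order $w+1$.
Lastly, we show that a finite first moment forces two asymptotic tilings to coincide.
We do not settle the question for sets with no decay assumption.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Translational tilings of the line}
Let $f\in L^1(\R)$ and let $\Lambda\subseteq\R$ be a discrete set. We say that $f$ \emph{tiles at level $w$} with $\Lambda$ if
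$$\sum_{\lambda\in\Lambda}f(x-\lambda)=w\quad\text{for a.e. }x\in\R,$$
the series being absolutely convergent. When $f=\one_\Omega$ is the indicator function of a measurable set with $0<|\Omega|<\infty$ and $w$ is a positive integer, we call $\Lambda$ a \emph{tiling set of $\Omega$ at level $w$}. The set $\Lambda$ is \emph{periodic} if $\Lambda+\ell=\Lambda$ for some $\ell>0$. It has \emph{periodic structure} if it is a disjoint union of finitely many two-sided arithmetic progressions.

Tilings by bounded objects are very rigid in dimension one. Every tiling of $\Z$ by a finite set is periodic \cite{Newman}. Lagarias and Wang \cite{LW} proved the same for tilings of $\R$ by a bounded set with null boundary. Leptin and M\"uller \cite{LM}, and independently Kolountzakis and Lagarias \cite{KLa}, showed that if a nonzero compactly supported function tiles with a set $\Lambda$ of bounded density, then $\Lambda$ has periodic structure. Here bounded density means that $\sup_x\#(\Lambda\cap[x,x+1))<\infty$. The proof rests on Cohen's idempotent theorem, and it uses the fact that $\wh f$ is an entire function with few zeros.

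\subsection{Unbounded tiles}
This rigidity disappears when the support is unbounded, even if the function decays rapidly. Building on work of Kargaev \cite{Kargaev}, Kolountzakis and Lev \cite{KL16} found a positive Schwartz function that tiles with a set
\begin{equation}\label{perturbation}
\Lambda=\{n+\alpha(n):n\in\Z\},\qquad \lim_{|n|\to\infty}\alpha(n)=0,
\end{equation}
which has no periodic structure. In \cite{KL21} they used the Fourier quasicrystals of Kurasov and Sarnak \cite{KS} to obtain such tilings with $f$ supported in any prescribed set that contains arbitrarily long intervals. None of these functions is an indicator function, and they raised the following question, for level one in \cite[Section 6.2]{KL16} and for all levels in \cite[Section 6]{KL21}.
\begin{quote}
\emph{Can a measurable set of positive finite measure tile the line, at some integer level, with a translation set that has no periodic structure?}
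\end{quote}
Tselishchev \cite{Tse} recently solved a neighbouring problem from \cite{KL21} on tilings of unbounded density, and he notes that the case of supports of finite measure is still unresolved.

For unbounded sets, the one general result that we know of concerns translation sets in which the distances between consecutive points take finitely many values. Such tilings are periodic, by Iosevich and Kolountzakis \cite{IK} and Kolountzakis and Lev \cite{KL16}. This result does not reach the sets \eqref{perturbation} or those of \cite{KS}.

In this paper we give a negative answer, at all levels and with no assumption on $\Lambda$, for rapidly decaying sets (Theorem \ref{main}). If $\Lambda$ is uniformly discrete, a single finite moment is enough (Theorem \ref{separated}). The question for an arbitrary set of finite measure is not settled here.

\subsection{Main results}
It is convenient to allow repeated translations. A \emph{tiling measure of $\Omega$ at level $w$} is a locally finite measure $\nu=\sum_n\delta_{\lambda_n}$, where the $\lambda_n$ need not be distinct, such that $\one_\Omega*\nu=w$ a.e. We denote the set of these measures by $X_w$.

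Our first result needs no decay. It says that a tiling can be deformed analytically only by sliding finitely many smaller tilings past each other.

\begin{theorem}\label{deformation}
Let $0<|\Omega|<\infty$. Let $\lambda_n$, $n\in\Z$, be real analytic functions from an open interval $I$ to $\R$ such that $\sup_{n,s}|\lambda_n'(s)|<\infty$ and $\sum_n\delta_{\lambda_n(s)}\in X_w$ for all $s\in I$. Then there is a partition of $\Z$ into at most $w$ classes such that, for every class $J$,

{\rm(i)} $\lambda_n-\lambda_m$ is constant on $I$ whenever $n,m\in J$;

{\rm(ii)} for each $s\in I$, $\sum_{n\in J}\delta_{\lambda_n(s)}$ is a tiling measure of $\Omega$ at a positive integer level.
\end{theorem}

We say that a measurable set $\Omega$ is \emph{rapidly decaying} if it is covered by compact intervals $I_1,I_2,\dots$ satisfying
\begin{equation}\label{decay}
\sum_{n=1}^\infty|I_n|\,\big(n+\dist(0,I_n)\big)^k<\infty\quad\text{for every }k\ge0.
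\end{equation}
For instance, \eqref{decay} holds if $\dist(0,I_n)$ grows polynomially and $|I_n|$ decreases faster than every power of $n$. Nothing is required of the boundary of $\Omega$. Our main result is the following.

\begin{theorem}\label{main}
Let $\Omega\subseteq\R$ be a rapidly decaying set of positive measure. Then every tiling set of $\Omega$, at any level $w\ge1$, is periodic.
\end{theorem}

Bounded sets are rapidly decaying. So for indicator functions Theorem \ref{main} contains the theorem of \cite{LM,KLa}, with a proof that does not use Cohen's theorem.

\begin{example}
For $w\ge1$, let
$$\Omega=[1-w,0]\cup\bigcup_{n=1}^\infty\big(n^2+2^{-n},\,n^2+2^{1-n}\big].$$
Modulo $1$, the small intervals form a partition of $(0,1]$, so $\Z$ is a tiling set at level $w$. Since $\int_\Omega e^{\ep x}\D x=\infty$ for all $\ep>0$, the Fourier integral of $\one_\Omega$ does not converge in any strip around $\R$. However, $\Omega$ is rapidly decaying, and all of its tiling sets are periodic by Theorem \ref{main}.
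\end{example}

Recall that $\Lambda$ is \emph{uniformly discrete} if the distances between its distinct points are bounded below. For such sets the covering condition can be dropped.

\begin{theorem}\label{separated}
Let $|\Omega|>0$ and $\int_\Omega(1+|x|)^{w+1}\D x<\infty$. Then every uniformly discrete tiling set of $\Omega$ at level $w$ is periodic.
\end{theorem}

The zeros of $\wh{\one}_\Omega$ may accumulate, and the proofs have to cope with this. At an accumulation point the transform vanishes to high order. Since almost every point is covered by only $w$ tiles, this prevents the accumulation points from carrying the whole spectrum of a distribution supported on $\Lambda$. We deduce that the closure of the translates of $\Lambda$ is a finite-dimensional torus on which the points move analytically, and then Theorem \ref{deformation} applies. The use of a compact space of translation sets goes back to \cite{IK}. The description of $\Lambda$ as the zero set of an entire function follows the theory of Fourier quasicrystals, in particular Olevskii and Ulanovskii \cite{OU}.

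A first moment, whatever the level, already excludes the construction of \cite{KL16}.

\begin{theorem}\label{asymptotic}
Let $|\Omega|>0$ and $\int_\Omega(1+|x|)\D x<\infty$. Let $\Lambda$ and $\Lambda'$ be tiling sets of $\Omega$ at level $w$. Suppose that, for some real sequence $\{t_k\}$, the difference of the counting measures of $\Lambda-t_k$ and $\Lambda'-t_k$ tends vaguely to $0$. Then $\Lambda=\Lambda'$.
\end{theorem}

\begin{corollary}\label{cor}
If $\Omega$ is as in Theorem \ref{asymptotic}, then no set of the form \eqref{perturbation} other than $\Z$ is a tiling set of $\Omega$ at any level.
\end{corollary}

Section \ref{pre} collects notation and known facts. Theorem \ref{deformation} is proved in Section \ref{def}. Section \ref{uniq} contains a uniqueness property, which is the only step towards Theorems \ref{main} and \ref{separated} that needs the decay of $\Omega$. These two theorems are proved in Section \ref{per}, and Theorem \ref{asymptotic} and Corollary \ref{cor} in Section \ref{asy}.

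\section{Preliminaries}\label{pre}

Throughout, $0<|\Omega|<\infty$, $f=\one_\Omega$ and $f_k(x)=x^kf(x)$. We put $e(z)=e^{2\pi iz}$ and $\wh g(\xi)=\int g(x)e(-\xi x)\D x$. The \emph{spectrum} of a tempered distribution $\tau$ is $\spec\tau=\supp\wh\tau$. Let
$$Z=\{\xi\in\R:\wh f(\xi)=0\},$$
and let $Z'$ be the set of accumulation points of $Z$. Both sets are closed. Since $\wh f(0)>0$, we may fix $a>0$ with $Z\cap[-a,a]=\emptyset$.

Let $\M_D$ be the set of measures $\nu=\sum_n\delta_{\lambda_n}$ that give mass at most $D$ to every open interval of length $1$. It is compact and metrizable in the vague topology. We write $\nu^t=\sum_n\delta_{\lambda_n+t}$. For $g\in L^1(\R)$ and $\nu\in\M_D$ we have
\begin{equation}\label{local}
\int_x^{x+1}|g|*\nu\le D\|g\|_1\qquad(x\in\R).
\end{equation}
Approximating $g$ by continuous compactly supported functions, we see that $\nu\mapsto g*\nu$ is continuous from $\M_D$ to $L^1_{\rm loc}(\R)$.

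The next lemma is known, see \cite[Lemma 2.1]{KLa} and \cite[Theorem 4.1]{KL16}. We recall the proof because we allow multiplicities.

\begin{lemma}\label{basic}
The set $X_w$ is a compact, translation invariant subset of some $\M_D$. If $\nu\in X_w$, then the atoms of $\nu$ have mass at most $w$, and $\spec(\nu-\rho)\subseteq Z$, where $\rho=w/|\Omega|$.
\end{lemma}

\begin{proof}
Choose a bounded interval $J$ with $|\Omega\cap J|>0$. Integrating $f*\nu=w$ over $(x,x+1)+J$ gives $\nu((x,x+1))\,|\Omega\cap J|\le w(1+|J|)$. So $X_w\subseteq\M_D$ for some $D$, and $X_w$ is closed by the continuity noted above. The bound on the atoms is clear. If $\wh\varphi\in C_c^\infty(\R\setminus Z)$, then $\varphi=g*f$ for some $g\in L^1(\R)$ by Wiener's lemma. Hence $\varphi*(\nu-\rho)=g*(f*\nu-w)=0$.
\end{proof}

The following is an instance of the classical Beurling--Pollard argument in spectral synthesis, see \cite{Kahane}.

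\begin{lemma}\label{synthesis}
Suppose that $f_{K+1}\in L^1(\R)$. If $b\in L^\infty(\R)$ and $\spec b\subseteq Z'$, then $f_k*b=0$ for $0\le k\le K$.
\end{lemma}

\begin{proof}
The function $\wh f$ is of class $C^{K+1}$. By Taylor's formula, its derivatives of order at most $K+1$ vanish on $Z'$. Let $\wh\varphi\in C_c^\infty(\R)$ and $h=\wh{f_k}\,\wh\varphi$. Then $h\in C^1_c(\R)$ and $h=h'=0$ on $Z'$.

Take smooth functions $0\le\zeta_\delta\le1$ with $|\zeta_\delta'|\le C/\delta$ that equal $1$ within distance $\delta$ of $Z'$ and vanish beyond distance $3\delta$. On $\supp\zeta_\delta$ we have $h'=o(1)$ and $h=o(\delta)$ uniformly as $\delta\to0$. Thus $h\zeta_\delta\to0$ in $C^1$, with supports in a fixed compact set, and so the inverse Fourier transform of $h\zeta_\delta$ tends to $0$ in $L^1$. The inverse Fourier transform of $h(1-\zeta_\delta)$ is integrable and has compact spectrum disjoint from $\spec b$, so its convolution with $b$ is zero. Therefore $\varphi*f_k*b=0$ for all such $\varphi$.
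\end{proof}

We call a distribution $\tau$ \emph{translation bounded} if there are $C$ and $q$ such that
\begin{equation}\label{tb}
|\langle\tau,\varphi\rangle|\le C\|\varphi\|_{C^q}
\end{equation}
for all smooth $\varphi$ supported in an interval of length $2$. Then $\varphi*\tau$ is bounded for every Schwartz function $\varphi$. We need two more standard results.

\begin{theorem}[{see \cite[Theorem 3.1.11]{Hormander} and its proof}]\label{boundary}
Let $G$ be holomorphic for $0<\im z<1$ with $|G(z)|\le A(\im z)^{-m}$, where $m$ is a positive integer. Then $G(\cdot+iy)$ converges as $y\to0^+$ to a translation bounded distribution $G(\cdot+i0)$.
\end{theorem}

\begin{theorem}[Rellich \cite{Rellich}, see also \cite{AKLM}]\label{rellich}
Suppose that the coefficients of a monic polynomial are real analytic functions of $s$ in an open interval, and that its roots are real for every $s$. Then the roots, repeated according to multiplicity, can be chosen to be real analytic functions of $s$.
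\end{theorem}

\section{Analytic deformations of tilings}\label{def}

\begin{proof}[Proof of Theorem \ref{deformation}]
Write $v_n=\lambda_n'$ and $v(s)=(v_n(s))_{n\in\Z}$. Call a set $A$ of exactly $w$ indices a \emph{stack at $s$} if $\bigcap_{n\in A}(\Omega+\lambda_n(s))$ has positive measure. For a.e.\ $x$, the set $\{n:x\in\Omega+\lambda_n(s)\}$ is a stack at $s$. Every stack occurs in this way on a set of positive measure, and every index belongs to some stack. Since translation is continuous in $L^1$, a stack at $s$ is also a stack at all $s'$ close to $s$.

For a bounded real sequence $\beta=(\beta_n)$, put
$$F_s^\beta(x)=\sum_n\beta_nf(x-\lambda_n(s)).$$
This function is bounded by $w\|\beta\|_\infty$. It is a.e.\ constant if and only if $\sum_{n\in A}\beta_n$ is the same for all stacks $A$ at $s$. Let $\mathcal A$ be the set of those $\beta$ for which this holds at every $s\in I$. The constant sequence $1$ lies in $\mathcal A$. We claim that, with termwise multiplication,
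\begin{equation}\label{algebra}
\beta\in\mathcal A,\ s_0\in I\quad\Longrightarrow\quad\beta v(s_0)\in\mathcal A.
\end{equation}

Let $\varphi\in C_c^\infty(\R)$ with $\int\varphi=0$, and put $G(\lambda)=\int\varphi(x)f(x-\lambda)\D x$. Since $\beta\in\mathcal A$, we have $\sum_n\beta_nG(\lambda_n(s))=0$ for all $s$. Also $G'(\lambda)=\int\varphi'(x)f(x-\lambda)\D x$, and Lemma \ref{basic} gives
$$\sum_n\sup_{|u|\le1}|G'(\lambda_n(s)+u)|<\infty.$$
As the $v_n$ are uniformly bounded, we may differentiate term by term and obtain $\int\varphi'F_s^{\beta v(s)}=0$. Hence $F_s^{\beta v(s)}$ is a.e.\ equal to an affine function. Being bounded, it is a.e.\ constant.

Now let $A$ and $B$ be stacks at $s$. They remain stacks at all $s'$ near $s$, so for these $s'$ we have
$$\sum_{n\in A}\beta_nv_n(s')=\sum_{n\in B}\beta_nv_n(s').$$
Both sides are real analytic on $I$, so equality holds at $s'=s_0$ too. This proves \eqref{algebra}.

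By \eqref{algebra}, all powers $v(s_0)^k$ belong to $\mathcal A$. Fix $s\in I$. The power sums of the $w$ numbers $v_n(s_0)$, $n\in A$, do not depend on the stack $A$ at $s$. By Newton's identities, each real number $c$ occurs among them the same number $w_c$ of times for every $A$. Thus
$$\sum_{n:\,v_n(s_0)=c}f(x-\lambda_n(s))=w_c\quad\text{a.e.},$$
and $w_c\ge1$ if $c$ is a value of $v(s_0)$. In particular, $v(s_0)$ takes at most $w$ values.

Finitely many distinct analytic functions take distinct values at some point. Therefore there are at most $w$ distinct functions among the $v_n$, and we can choose $s_0$ at which they all differ. The level sets of $n\mapsto v_n(s_0)$ form the required partition.
\end{proof}

\section{A uniqueness property of the accumulating zeros}\label{uniq}

In this section and the next, we consider $\nu\in X_w$ under one of the following assumptions.

{\rm(H1)} The set $\Omega$ is rapidly decaying.

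{\rm(H2)} We have $f_{w+1}\in L^1(\R)$, and $\nu$ is the counting measure of a uniformly discrete set.

Note that (H1) implies $f_k\in L^1(\R)$ for all $k$.

\begin{proposition}\label{uniqueness}
Let $\nu\in X_w$, and assume {\rm(H1)} or {\rm(H2)}.

{\rm(i)} If $\nu'\in X_w$ and $\spec(\nu-\nu')\subseteq Z'$, then $\nu=\nu'$.

{\rm(ii)} Let $\tau$ be a translation bounded distribution supported on $\supp\nu$, whose order at each atom $\lambda$ is less than $\nu(\{\lambda\})$. If $\spec\tau\subseteq Z'\cup\{0\}$, then $\tau=0$.
\end{proposition}

\begin{proof}
(i) We apply Lemma \ref{synthesis} to $\varphi*(\nu-\nu')$ for all Schwartz functions $\varphi$. This gives $f_k*\nu=f_k*\nu'$ a.e.\ for $1\le k\le w$. For a.e.\ $x$, the number $f_k*\nu(x)$ is the $k$-th power sum of the $w$ numbers $x-\lambda_n$ that lie in $\Omega$. By Newton's identities, $\nu$ and $\nu'$ agree on $x-\Omega$ for a.e.\ $x$. Every point belongs to $x-\Omega$ for a set of $x$ of positive measure, so $\nu=\nu'$.

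(ii) If $\wh\varphi\in C_c^\infty((-a,a))$ equals $1$ near $0$, then $\varphi*\tau$ is bounded and has spectrum in $\{0\}$. So it is a constant $c$, and $\spec(\tau-c)\subseteq Z'$.

First assume (H2). Then $\tau=\sum_\lambda\beta(\lambda)\delta_\lambda$ with $\beta$ bounded. Write $A(x)=(x-\Omega)\cap\supp\nu$. As in (i), Lemma \ref{synthesis} gives
$$\sum_{\lambda\in A(x)}\beta(\lambda)(x-\lambda)^k=c\int f_k\qquad\text{for a.e. }x\text{ and }0\le k\le w.$$
The cases $k=0,1$ show that $c|\Omega|x-c\int f_1=\sum_{\lambda\in A(x)}\beta(\lambda)\lambda$ a.e. The right side takes countably many values, so $c=0$. The cases $k=0,\dots,w-1$ now form a homogeneous Vandermonde system. Hence $\beta=0$ on $A(x)$ for a.e.\ $x$, and $\tau=0$.

Next assume (H1). The derivative $\sigma=\tau'$ is translation bounded, has order at most $w$ at each atom, and has spectrum in $Z'$. It suffices to prove that $\sigma=0$, because a constant with discrete support is zero. Suppose that $\sigma\ne0$. After a translation, we may assume that $\sigma=\sum_{j=0}^rc_j\delta_0^{(j)}$ near $0$, where $r\le w$ and $c_r\ne0$.

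For $\varphi\in C_c^\infty(\R)$, the function $y^k(f*\varphi)(y)$ is a linear combination of the functions $f_j*(y^{k-j}\varphi)$. By Lemma \ref{synthesis}, the convolution of each of them with $\sigma$ is zero. Consequently,
\begin{equation}\label{poly}
\big\langle\sigma,\ p\,(f*\varphi)(x-\cdot)\big\rangle=0\quad\text{for every polynomial $p$ and every }x\in\R.
\end{equation}
We will choose $\varphi$, $x$ and $p$ so that only the origin contributes significantly.

Fix a nonnegative $\varphi\in C_c^\infty((-1,1))$ with integral $1$, and let $\varphi_N(y)=N\varphi(Ny)$. With the intervals of \eqref{decay}, put
$$\Omega_N=\Omega\cap\bigcup_{n\le N}I_n,\qquad W_N=\bigcup_{n\le N}\big(I_n+[-1/N,1/N]\big),\qquad F_N=\one_{\Omega_N}*\varphi_N.$$
Then $\supp F_N\subseteq W_N$, $F_N\to f$ in $L^1$, and $|W_N|\le L:=2+\sum_n|I_n|$. Choose an interval $Q$ of length $1$ with $|\Omega\cap Q|>0$, and an integer $K\ge2DL/|\Omega\cap Q|$. By \eqref{local}, the set of $x\in Q$ where $\one_{W_N}*\nu(x)>K$ has measure at most $|\Omega\cap Q|/2$. So for all large $N$ there is $x_N\in Q$ such that $F_N(x_N)\ge1/2$ and the set
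$$B_N=\{\lambda\in\supp\nu:\lambda\ne0,\ x_N-\lambda\in W_N\}$$
has at most $K$ elements. Define
$$p_N(y)=y^r\prod_{\lambda\in B_N}(1-y/\lambda)^{w+1}.$$
These polynomials have degree at most $d=w+(w+1)K$. Their coefficients are bounded independently of $N$, since $0$ is isolated in $\supp\nu$.

The function $p_NF_N(x_N-\cdot)$ vanishes to order $w+1$ at each point of $B_N$, and it vanishes near all the other nonzero atoms. Hence
$$\big|\langle\sigma,\,p_NF_N(x_N-\cdot)\rangle\big|=r!\,|c_r|\,F_N(x_N)\ge|c_r|/2.$$
On the other hand, \eqref{poly} shows that the left side equals
$$\Big|\int_{\Omega\setminus\Omega_N}\langle\sigma,\,p_N\varphi_N(x_N-y-\cdot)\rangle\D y\Big|.$$
By \eqref{tb} for $\sigma$, this is at most
$$CN^{q+1}\int_{\Omega\setminus\Omega_N}(1+|y|)^d\D y\le C'\sum_{n>N}|I_n|\big(n+\dist(0,I_n)\big)^{q+1+d},$$
with constants independent of $N$. The last sum tends to $0$ by \eqref{decay}, which is a contradiction.
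\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{separated}}\label{per}

We first encode tiling measures by entire functions. Let $\B$ be the Bernstein space of entire functions $T$ such that $T$ is bounded for $\im z\ge0$ and $e(-\rho z)T(z)$ is bounded for $\im z\le0$. It is a Banach space with the norm $\|T\|=\sup_\R|T|$. By the Phragm\'en--Lindel\"of principle, both bounds can be taken equal to $\|T\|$. The elements of $\B$ have spectrum in $[0,\rho]$.

\begin{lemma}\label{generating}
For each $\nu\in X_w$ there is $S_\nu\in\B$ whose zeros, with multiplicities, are the atoms of $\nu$, and such that the following hold with constants $C,m$ independent of $\nu$.

{\rm(i)} $S_{\nu^t}(z)=S_\nu(z-t)$, and $S_{\nu_j}\to S_\nu$ locally uniformly if $\nu_j\to\nu$.

{\rm(ii)} $\|S_\nu\|\le C$, and $|S_\nu(z)|\ge C^{-1}\min\{1,\dist(z,\supp\nu)\}^m$ for $|\im z|\le2$.

{\rm(iii)} $|S_\nu(z)|\ge C^{-1}$ for $\im z\ge1$, and $|e(-\rho z)S_\nu(z)|\ge C^{-1}$ for $\im z\le-1$.

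{\rm(iv)} $\spec(S_\nu-1)\subseteq[a/2,\infty)$.
\end{lemma}

\begin{proof}
Choose a real $\chi\in C_c^\infty((a/2,a))$ with integral $1$, and let $\psi(z)=\int\chi(\xi)e(\xi z)\D\xi$. This entire function decreases rapidly on horizontal strips, $\psi(0)=1$, and $|\psi(z)|\le C(1+|z|)^{-2}e^{-\pi a\im z}$ for $\im z\ge0$. Define
$$E(z)=\exp\Big(-\int_z^{i\infty}\frac{\psi(\zeta)}{\zeta}\D\zeta\Big),$$
where the path avoids $0$ and is eventually a vertical ray. The integrand has residue $1$ at $0$. So $E$ is well defined and entire, $E'/E=\psi/z$, and the only zero of $E$ is a simple zero at $0$. Integrating along vertical rays, we find that $E(z)=1+O(|\re z|^{-2})$ as $|\re z|\to\infty$ in any horizontal strip, and that
$$|\log E(z)|\le C(1+|\re z|)^{-2}e^{-\pi a\im z}\qquad(\im z\ge1).$$

For $\nu=\sum_n\delta_{\lambda_n}$, put $S_\nu(z)=\prod_nE(z-\lambda_n)$. Since $\nu\in\M_D$, the estimates for $E$ give (i), (ii) with $m=3D$, and boundedness on every horizontal strip. They also give $|\log S_\nu(z)|\le Ce^{-\pi a\im z}$ for $\im z\ge1$, which implies the first part of (iii). Moreover $e(-az/2)(S_\nu(z)-1)$ is bounded in the upper half-plane, and this implies (iv).

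Let $S_\nu^*(z)=\overline{S_\nu(\bar z)}$ and $\theta(x)=(\psi(x)-\psi(-x))/x$. The logarithmic derivative of $S_\nu/S_\nu^*$ on $\R$ is $\theta*\nu$. The Schwartz function
$$\theta(x)=2\pi i\int\chi(\xi)\int_{-\xi}^{\xi}e(ux)\D u\D\xi$$
has spectrum in $[-a,a]$ and integral $2\pi i$. So $\theta*\nu=2\pi i\rho$ by Lemma \ref{basic}. Hence $e(-\rho z)S_\nu(z)$ is a unimodular constant times $S_\nu^*(z)$. This proves that $S_\nu\in\B$, together with the second part of (iii).
\end{proof}

Let $H$ be the Banach space of bounded holomorphic functions on the strip $|\im z|<2$, so that $\B$ embeds continuously in $H$. Let $\mathcal O$ be the open set of those $S\in H$ that are bounded away from $0$ on the lines $\im z=\pm1$. If $\wh g\in C_c^\infty(\R)$, then $g$ is entire and decreases rapidly on horizontal strips. For $G$ bounded and continuous on the two lines, we write
$$(g\star G)(x)=\frac1{2\pi i}\Big(\int_{\R-i}-\int_{\R+i}\Big)g(x-z)G(z)\D z\qquad(x\in\R).$$
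The map $S\mapsto g\star(S'/S)$ is holomorphic from $\mathcal O$ to $C_b(\R)$. Its derivative at $S$ is $T\mapsto g\star(T/S)'=g'\star(T/S)$.

Suppose that $G=T/S_\nu$ with $T\in H$. By Lemma \ref{generating}(ii) and Theorem \ref{boundary},
\begin{equation}\label{jump}
\tau=\frac{1}{2\pi i}\big(G(\cdot-i0)-G(\cdot+i0)\big)
\end{equation}
is a translation bounded distribution. It is supported on the poles of $G$, and at a pole of order $j$ it has order exactly $j-1$. Moving the lines of integration towards $\R$, we get $g\star G=g*\tau$. In particular, $g\star(S_\nu'/S_\nu)=g*\nu$.

Fix $g_0$ with $\wh{g_0}\in C_c^\infty((-a/2,a/2))$ and $\wh{g_0}(0)=1$. Fix also $g_1,g_2,\dots$ with $\wh{g_j}\in C_c^\infty(\R\setminus Z')$ such that the sets $\{\wh{g_j}\ne0\}$, $j\ge1$, cover $\R\setminus Z'$. We define a holomorphic map from $\mathcal O$ to $C_b(\R)^{N+1}$, with the maximum norm, by
$$\Phi_N(S)=\big(g_0*S,\ g_1\star(S'/S),\ \dots,\ g_N\star(S'/S)\big).$$
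By Lemma \ref{generating}(iv),
\begin{equation}\label{Phi}
\Phi_N(S_\nu)=(1,\ g_1*\nu,\ \dots,\ g_N*\nu)\qquad(\nu\in X_w).
\end{equation}

Now let $\nu_0\in X_w$ satisfy (H1) or (H2), and let $Y$ be the closure of $\{\nu_0^t:t\in\R\}$. Every element of $Y$ satisfies the same assumption.

\begin{proposition}\label{embedding}
There are $N\ge1$ and $c>0$ such that

{\rm(i)} $\|\mathrm d\Phi_N(S_\nu)T\|\ge c\|T\|$ for all $\nu\in Y$ and $T\in\B$;

{\rm(ii)} the map $\nu\mapsto\Phi_N(S_\nu)$ is injective on $Y$.
\end{proposition}

\begin{proof}
Each property persists when $N$ is increased, so we may prove them separately.

(i) If this fails, there are $\nu_N\in Y$ and $T_N\in\B$ with $\|T_N\|=1$ and $\|\mathrm d\Phi_N(S_{\nu_N})T_N\|\le1/N$. Translating $\nu_N$ and $T_N$ together, we may assume that $|T_N(0)|\ge1/2$. Along a subsequence, $\nu_N\to\nu\in Y$ and $T_N\to T\in\B$ locally uniformly, with $T\ne0$. Let $G=T/S_\nu$, and let $\tau$ be given by \eqref{jump}. By dominated convergence,
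$$g_0*T=0\qquad\text{and}\qquad g_j'*\tau=g_j'\star G=0\quad(j\ge1).$$
Thus $\spec\tau\subseteq Z'\cup\{0\}$. Proposition \ref{uniqueness}(ii) gives $\tau=0$, so $G$ is entire.

By Lemma \ref{generating}(iii), $G$ is bounded for $|\im z|\ge1$. Every interval of length $1$ contains a point at distance at least $1/(2D+2)$ from $\supp\nu$. By Lemma \ref{generating}(ii), $G$ is uniformly bounded on the vertical segments $|\im z|\le1$ through these points. The maximum principle shows that $G$ is bounded on $\mathbb C$, so it is a constant. This constant equals $g_0*T=0$, contrary to $T\ne0$.

(ii) Let $N_0$ be as in (i). The map $\Phi_{N_0}$ is holomorphic and uniformly bounded on balls of a fixed radius around the functions $S_\nu$, $\nu\in Y$. So the remainder in its first order Taylor expansion is uniformly $O(\|T\|^2)$. Together with (i), this yields $\delta>0$ such that $\|S_\nu-S_{\nu'}\|>\delta$ whenever $\nu\ne\nu'$ in $Y$ and $\Phi_{N_0}(S_\nu)=\Phi_{N_0}(S_{\nu'})$.

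Suppose that for every $N\ge N_0$ there are $\nu_N\ne\nu_N'$ in $Y$ with the same image under $\Phi_N$. After a common translation, $|S_{\nu_N}(0)-S_{\nu'_N}(0)|\ge\delta$. Along a subsequence we obtain limits $\nu\ne\nu'$ in $Y$, and \eqref{Phi} gives $g_j*(\nu-\nu')=0$ for all $j\ge1$. Hence $\spec(\nu-\nu')\subseteq Z'$, which contradicts Proposition \ref{uniqueness}(i).
\end{proof}

The next lemma is a uniform version, for analytic families, of Bronshtein's Lipschitz bound for real roots \cite{Bronshtein}. We give a direct proof.

\begin{lemma}\label{zeros}
Let $\Delta$ be the disc $|s-s_0|<r$, where $s_0\in\R$, and let $S(s,z)$ be holomorphic for $s\in\Delta$ and $|\im z|<1$. Suppose that $S$ has no zeros with $|\im z|\ge1/2$, and that $S(s,\cdot)$ has only real zeros when $s$ is real. Then on $I=(s_0-r/2,s_0+r/2)$ the zeros of $S(s,\cdot)$ can be listed, with multiplicities, as real analytic functions $\lambda_n(s)$ with $\sup_{n,s}|\lambda_n'(s)|<\infty$.
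\end{lemma}

\begin{proof}
For $\ep>0$, let $h_\ep(s)$ be the maximum of $0$ and of the numbers $\im z-\ep\re(z^2)-\ep$, where $S(s,z)=0$. Only zeros in a bounded set matter. So $h_\ep$ is continuous, and by the Weierstrass preparation theorem it is, outside a discrete set, locally a maximum of finitely many harmonic functions. Hence $h_\ep$ is subharmonic on $\Delta$.

We have $h_\ep\le1/2$ everywhere and $h_\ep=0$ on $\Delta\cap\R$. Comparison with the harmonic measure of the circular arc in each half-disc gives $h_\ep(s)\le C|\im s|$ for $|s-s_0|<r/2$, where $C$ depends only on $r$. Letting $\ep\to0$, we obtain
\begin{equation}\label{cone}
\im z\le C|\im s|\quad\text{whenever } S(s,z)=0\text{ and }|s-s_0|<r/2.
\end{equation}

By the preparation theorem and Theorem \ref{rellich}, near each real zero $(s_1,z_1)$ with $s_1\in I$ the zeros are given by finitely many real analytic branches $\lambda(s)$. Each branch extends holomorphically near $s_1$, and $\im\lambda(s_1+it)=t\lambda'(s_1)+O(t^2)$. Applying \eqref{cone} with $t$ of both signs gives $|\lambda'(s_1)|\le C$.

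Because of this bound, a branch tends to a finite zero at any endpoint of its domain that lies in $I$. Near that endpoint it coincides with one of the local branches, so it continues further. Thus every branch extends to all of $I$, with constant multiplicity.
\end{proof}

\begin{proposition}\label{torus}
The translation flow on $Y$ is topologically conjugate to a linear flow with dense orbits on a finite-dimensional torus. Moreover, every $\nu_1\in Y$ is joined to $\nu_0$ by a family $\nu_s\in Y$, $s\in\R$, which near each $s_0\in\R$ has the form $\nu_s=\sum_n\delta_{\lambda_n(s)}$ with $\lambda_n$ as in Theorem \ref{deformation}.
\end{proposition}

\begin{proof}
Let $\Phi=\Phi_N$ be given by Proposition \ref{embedding}. The compact set $\supp\wh{g_j}$ avoids $Z'$, so it contains only finitely many points of $Z\cup\{0\}$. By Lemma \ref{basic}, the bounded functions $g_j*\nu$, where $1\le j\le N$ and $\nu\in Y$, are therefore trigonometric polynomials with frequencies in a fixed finite set.

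List those of their coefficients that are not identically zero on $Y$ as $c_1(\nu),\dots,c_M(\nu)$, with corresponding frequencies $\xi_1,\dots,\xi_M$. They are continuous in $\nu$, they determine $\nu$, and $c_l(\nu^t)=e(-\xi_lt)c_l(\nu)$. In particular $c_l(\nu_0)\ne0$. So $\nu\mapsto(c_l(\nu)/c_l(\nu_0))_l$ is a homeomorphism from $Y$ onto the closure $\T$ of the one-parameter group $\{(e(-\xi_lt))_l:t\in\R\}$. This closure is a torus, and the first assertion follows.

Every point of $\T$ lies on a one-parameter subgroup of $\T$. Hence there are real numbers $\alpha_l$ and measures $\nu_s\in Y$, equal to the given ones at $s=0$ and $s=1$, such that $c_l(\nu_s)=e(\alpha_ls)c_l(\nu_0)$. Write $S_s=S_{\nu_s}$. By \eqref{Phi}, $s\mapsto\Phi(S_s)$ extends to an entire function with values in $C_b(\R)^{N+1}$. The function $\nu\mapsto S_\nu(0)$ is uniformly continuous on $\T$, so $s\mapsto S_s$ is continuous in the norm of $\B$ by Lemma \ref{generating}(i). We show next that it is analytic near any given $s_0$.

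Fix $0<h<1/\rho$. Choose $\eta$ with $\wh\eta\in C_c^\infty(\R)$ equal to $h$ near $[0,\rho]$ and to $0$ near $[0,\rho]+n/h$ for all integers $n\ne0$. Define bounded operators $\iota:\B\to\ell^\infty(\Z)$ and $R:\ell^\infty(\Z)\to H$ by
$$\iota T=(T(nh))_{n\in\Z},\qquad Ru(z)=\sum_nu_n\eta(z-nh).$$
The sampling formula says that $R\iota T=T$ for $T\in\B$.

Let $L=\mathrm d\Phi(S_{s_0})$. By Proposition \ref{embedding}(i), the functionals $LT\mapsto T(nh)$ on $L\B$ have norm at most $1/c$. Extending each of them by the Hahn--Banach theorem, we obtain a bounded operator $P:C_b(\R)^{N+1}\to\ell^\infty(\Z)$ with $PLT=\iota T$ for all $T\in\B$. The map
$$\Theta(u)=u+P\big(\Phi(Ru)-LRu\big)$$
is holomorphic near $\iota S_{s_0}$ in $\ell^\infty(\Z)$, and its derivative at that point is the identity. So it has a holomorphic local inverse. Since $\Theta(\iota S_s)=P\Phi(S_s)$, we have
$$S_s=R\,\Theta^{-1}\big(P\Phi(S_s)\big)\quad\text{for real $s$ near }s_0.$$
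The right side extends to a holomorphic $H$-valued function on a disc around $s_0$. If the disc is small enough, Lemma \ref{generating}(ii) shows that this extension has no zeros with $1/2\le|\im z|<1$. Lemma \ref{zeros} now provides the functions $\lambda_n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{separated}]
We prove by induction on $w$ that every $\nu_0\in X_w$ satisfying (H1) or (H2) is periodic. Let $Y$ be as above. There are two cases.

Suppose first that some $\nu\in Y$ is a sum $\nu'+\nu''$ with $\nu'\in X_{w_1}$, $\nu''\in X_{w_2}$ and $w_1,w_2\ge1$. This cannot happen when $w=1$. By Proposition \ref{torus}, $\nu_0$ is a limit of translates of $\nu$. Since $X_{w_1}$ and $X_{w_2}$ are compact, $\nu_0$ has a decomposition of the same kind. Its two summands inherit (H1) or (H2), so they are periodic by the induction hypothesis. If a measure in $X_{w_i}$ has period $\ell$, then $\ell w_i/|\Omega|$ is its mass per period, which is an integer. Hence both periods are rational multiples of $|\Omega|$, and $\nu_0$ is periodic.

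Suppose now that no element of $Y$ is such a sum. Let $\nu_1\in Y$, and take the family $\nu_s$ from Proposition \ref{torus}. Near each $s_0$, the partition in Theorem \ref{deformation} must have a single class. So $\nu_s$ is a translate of $\nu_{s_0}$ for all $s$ near $s_0$. As $\R$ is connected, $\nu_1$ is a translate of $\nu_0$. Thus the torus $Y$ consists of a single orbit of the linear flow. It therefore has dimension at most one, and the orbit is periodic. Hence $\nu_0$ is periodic.
\end{proof}

\section{Asymptotic tilings}\label{asy}

The proof of Theorem \ref{asymptotic} uses the fact that squaring modulo $2$ acts on a sum of point masses as a dilation. The same fact underlies the proof in \cite{CM} of Tijdeman's dilation theorem \cite{Tijdeman} for finite tiles of $\Z$. Here we apply it to the infinite translation set, and the first moment makes the relevant sums converge.

\begin{proposition}\label{parity}
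Suppose that $f_1\in L^1(\R)$. Let $\alpha\in\M_D$ be such that $f*\alpha$ is even a.e. If some sequence of translates of $\alpha$ converges to a measure all of whose atoms have even mass, then all atoms of $\alpha$ have even mass.
\end{proposition}

\begin{proof}
For $\alpha=\sum_n\delta_{\lambda_n}$ and $\beta=\sum_m\delta_{\mu_m}$ in $\M_D$, and for $u,v\in\R$, put
$$N^{\alpha,\beta}_{u,v}(x)=\sum_{\lambda_n>u,\ \mu_m>v}f(x-\lambda_n-\mu_m)+\sum_{\lambda_n\le u,\ \mu_m\le v}f(x-\lambda_n-\mu_m).$$
At most $C(1+|y-u-v|)$ of the pairs in these sums satisfy $\lambda_n+\mu_m\in[y,y+1]$. Since $f_1\in L^1$, it follows that $N^{\alpha,\beta}_{u,v}$ is locally integrable. It also follows that, for fixed $u,v$, the terms with $|\lambda_n-u|+|\mu_m-v|>r$ have an integral over $[0,1]$ that tends to $0$ as $r\to\infty$, uniformly in $\alpha$ and $\beta$. Consequently, $(\alpha,\beta)\mapsto N^{\alpha,\beta}_{u,v}\in L^1([0,1])$ is continuous at every pair for which $u$ is not an atom of $\alpha$ and $v$ is not an atom of $\beta$.

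Now take $\beta=\alpha$. When $u$ moves across a point $\lambda_n$, the sum changes modulo $2$ by $f*\alpha(x-\lambda_n)$, which is even a.e. The same holds for $v$. For $u=v=0$, the terms with $n\ne m$ occur in equal pairs. Hence, for all $u$ and $v$,
\begin{equation}\label{square}
N^{\alpha,\alpha}_{u,v}\equiv f*\alpha^{(2)}\pmod2\quad\text{a.e.},\qquad\text{where }\alpha^{(2)}=\sum_n\delta_{2\lambda_n}.
\end{equation}

Let $\alpha^{-t_k}\to\alpha_\infty$, where all atoms of $\alpha_\infty$ have even mass, and fix $x_0\in\R$. Along a subsequence, $\alpha^{t_k-x_0}$ converges to some $\beta_\infty$. Choose $u$ and $v$ that are not atoms of $\alpha_\infty$ and $\beta_\infty$, respectively. Then
$$N^{\alpha,\alpha}_{t_k+u,\ x_0-t_k+v}(x_0+\cdot)=N_{u,v}^{\alpha^{-t_k},\,\alpha^{t_k-x_0}}\longrightarrow N_{u,v}^{\alpha_\infty,\beta_\infty}\quad\text{in }L^1([0,1]),$$
and the limit takes only even values. By \eqref{square}, the set of $x\in[0,1]$ where $f*\alpha^{(2)}(x_0+x)$ is odd is therefore null. Since $x_0$ is arbitrary, $f*\alpha^{(2)}$ is even a.e.

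The translates of $\alpha^{(2)}$ by $-2t_k$ converge to $\alpha_\infty^{(2)}$, so $\alpha^{(2)}$ satisfies the hypotheses of the proposition. By iteration, $\sum_nf(x-2^j\lambda_n)$ is even a.e.\ for every $j\ge1$. As $j\to\infty$, the measures $\sum_n\delta_{2^j\lambda_n}\in\M_D$ converge to $\alpha(\{0\})\delta_0$. Hence $\alpha(\{0\})f$ is even a.e., that is, $\alpha(\{0\})$ is even. The hypotheses are invariant under translation, so the same holds at every point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotic}]
Let $\alpha$ be the sum of the counting measures of $\Lambda$ and $\Lambda'$, so that $f*\alpha=2w$ a.e. Along a subsequence, the counting measures of $\Lambda-t_k$ and $\Lambda'-t_k$ converge to the same $\nu\in X_w$. Thus $\alpha^{-t_k}\to2\nu$. By Proposition \ref{parity}, every atom of $\alpha$ has even mass, which means that $\Lambda=\Lambda'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
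Let a set $\Lambda$ of the form \eqref{perturbation} be a tiling set at level $w$. The counting measures of $\Lambda-k$ converge to that of $\Z$ as the integer $k$ tends to infinity. By Lemma \ref{basic}, $\Z$ is also a tiling set at level $w$. Theorem \ref{asymptotic} with $\Lambda'=\Z$ and $t_k=k$ gives $\Lambda=\Z$.
\end{proof}

\end{document}
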